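\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dg}{^{\dagger}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qd}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Flow Equations with Adapted Normal Ordering Give the Exact Free Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"ording and Wegner let the normal ordering follow the flow of a Hamiltonian.
From the linearized equations they concluded that the flow settles in a local
minimum of a molecular-field free energy. For a natural choice of the generator
we prove a global statement. Every trajectory converges, and almost every one
converges to a stable fixed point. For translation-invariant lattice fermions
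with finite-range interaction and aperiodic time evolution, every stable fixed
point gives the exact free energy and an exact equilibrium state in the
thermodynamic limit. This covers the Hubbard model in any dimension, at any
coupling and at any positive temperature. An example shows that aperiodicity
cannot be omitted.
\end{abstract}

\section{Introduction}

Order at low temperature is a difficulty for renormalization schemes that start
from the symmetric phase. In the fermionic renormalization group it announces
itself by growing vertex functions, and one passes into the ordered phase with
the help of a small symmetry-breaking field \cite{SHML}.

The flow equations of Wegner \cite{W94} and of G{\l}azek and Wilson \cite{GW}
offer another route. Here the Hamiltonian is rotated continuously,
\be
\frac{\rmd H(\ell)}{\rmd\ell}=[\eta(\ell),H(\ell)],
\ee
and is written in normal order with respect to the thermal state of a quadratic
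Hamiltonian $H^0$. K\"ording and Wegner \cite{KW} proposed to let $H^0$, which
may break the symmetry, relax towards the one-particle part of $H(\ell)$. Their
result, which concludes the survey \cite{W05}, is a stability criterion: a fixed
point attracts if it is a local minimum of the variational free energy $F^0$.
The argument is a linearization and takes the decay of the generator for
granted. It leaves open whether the flow converges, whether the local minimum is
merely metastable, and how far $F^0$ lies above the true free energy.

Parts of this problem have been treated elsewhere. For fixed $H^0$ the generator
$[H^0,H]$ gives the double-bracket flow, which sorts eigenvalues
\cite{Brockett,CD}. Convergence of Hartree--Fock and Hartree--Fock--Bogoliubov
algorithms has been studied with the {\L}ojasiewicz inequality \cite{Levitt,LP}.
Truncated flows with a thermal reference state \cite{SHB}, and flows that lower a
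variational free energy \cite{SDC}, are used numerically. Closest to our question
is the product spectrum ansatz of Martyn and Swingle \cite{MS}, see also
\cite{SWS}. They argued that the {\it global} minimum of the free energy over
unitarily rotated product states has the thermal value, and they pointed out that
a descent method need not find this minimum.

We show that for the generator $[H^0,H(\ell)]$ {\it every} stable fixed point has
the exact free energy per site in the thermodynamic limit, unless the time
evolution of the system is periodic (theorem \ref{main}). No small parameter,
decay of correlations or uniqueness of the phase is assumed. To our knowledge no
such statement was available for the flow equations or for the product spectrum
ansatz.

Section 2 treats the finite system and section 3 states the main result.
Section 4 supplies auxiliary estimates on the spectrum, and section 5 contains
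the proof. Section 6 gives the periodic counterexample. In section 7 we return to
symmetry breaking.

\section{Choice of the Generator}

Consider $n$ fermion modes and a Hamiltonian $H$ which is even, that is, conserves
the parity of the particle number. Fix $T=1/\beta>0$, with $k_{\rm B}=1$. Let $U$
run through the compact group of even unitaries. Let $H^0$ run through the
traceless hermitean quadratic operators, anomalous terms included. We write
\be
H_U=UHU\dg,\qquad \rho^0=\rme^{-\beta H^0}/Z^0,\qquad S=-\tr\rho^0\ln\rho^0 .
\ee
The trial state of the original system and its free energy are
\be
\rho=U\dg\rho^0U,\qquad F^0=\tr(\rho^0H_U)-TS .
\ee

Bring $H_U$ into normal order with respect to $\rho^0$, and let $H^{(1)}$ be the
traceless quadratic operator with the coefficients of the one-particle term. By
Wick's theorem these coefficients are the derivatives of $\tr(\rho^0H_U)$ with
respect to the contractions. Hence
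\be
\tr(\delta\rho^0H_U)=\tr(\delta\rho^0H^{(1)}) \label{wick}
\ee
for every variation of $H^0$. The coefficients are polynomials in the
contractions, so $H^{(1)}$ is bounded uniformly in $U$ and $H^0$.

We keep the equation of \cite{KW,W05} for $H^0$, with any rate $\gamma>0$, and
specify the generator:
\be
\frac{\rmd U}{\rmd\ell}=\eta U,\qquad \eta=[H^0,H_U],\qquad
\frac{\rmd H^0}{\rmd\ell}=\gamma\,(H^{(1)}-H^0). \label{flow}
\ee
We call a fixed point {\it stable} if the Hessian of $F^0$ in $(U,H^0)$ is
positive semidefinite there. All local minima are stable in this sense.

\begin{theorem}\label{conv}
Every solution of (\ref{flow}) converges to a fixed point as $\ell\to\infty$, and
$F^0$ does not increase along it. A fixed point is stable if and only if the
linearized flow has no growing mode. For almost every initial pair $(U,H^0)$ the
limit is stable.
\end{theorem}

\pf Introduce the Bogoliubov scalar product
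$(A,B)=\int_0^1\tr((\rho^0)^tA\dg(\rho^0)^{1-t}B)\,\rmd t$ and put
$\hat Q=Q-\tr\rho^0Q$. For $\delta U=KU$ with $K\dg=-K$, and $\delta H^0=Q$,
\begin{eqnarray}
\delta F^0&=&\tr(K[H_U,\rho^0])+\tr(\delta\rho^0(H_U-H^0))\nonumber\\
&=&-\beta(K,\eta)-\beta(\hat Q,\hat H^{(1)}-\hat H^0).
\end{eqnarray}
Here we used (\ref{wick}) and
$[H_U,\rho^0]=\beta\int_0^1(\rho^0)^{1-t}\eta\,(\rho^0)^t\,\rmd t$. Thus
(\ref{flow}) is the gradient flow of the analytic function $F^0$ in an analytic
Riemannian metric. Trajectories are bounded because $H^{(1)}$ is bounded. By the
theorem of {\L}ojasiewicz \cite{Loj}, a bounded trajectory of an analytic
gradient flow converges to a single critical point.

The linearization is minus the Hessian multiplied by the inverse metric, which
gives the second statement. By the centre-stable manifold theorem \cite{Shub}, an
unstable fixed point has a neighbourhood such that the points which never leave
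it lie on a manifold of positive codimension. Countably many such neighbourhoods
cover all unstable fixed points. The initial data attracted by these points
therefore lie in countably many diffeomorphic images of null sets. \qd

For $\eta\equiv0$ the same proof gives convergence to a
Hartree--Fock--Bogoliubov solution.

By a Bogoliubov transformation we write $\beta H^0=\sum_ka_k(\nu_k-\frac12)$, with
$a_k\ge0$ and occupation numbers $\nu_k\in\{0,1\}$. The eigenvalues $p(\nu)$ of
$\rho^0$ define a probability $P$, with expectation $\av{\cdot}$. Under $P$ the
$\nu_k$ are independent, with means $\bar\nu_k=1/(1+\rme^{a_k})$.

\begin{lemma}\label{fix}
At a stable fixed point the following holds.

(i) $H_U$ is diagonal in the occupation basis, with eigenvalues $E(\nu)$. If
$a_j=a_k=0$, then $E$ is unchanged when both $\nu_j$ and $\nu_k$ are flipped.

(ii) If $\nu,\nu'$ have equal parity and $p(\nu)>p(\nu')$, then
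$E(\nu)\le E(\nu')$.

(iii) For every $k$,
\be
\av{(\nu_k-\bar\nu_k)E}=Ta_k\,\bar\nu_k(1-\bar\nu_k). \label{self}
\ee
\end{lemma}

\pf At a fixed point $[H^0,H_U]=0$. Let $Q$ be a hermitean quadratic operator
commuting with $H^0$, and put $K=[H_U,Q]$. Then $K$ commutes with $\rho^0$, so
the second derivative of $F^0$ in the direction $K$ vanishes. Since the Hessian is
semidefinite, the mixed derivative in the directions $K$ and $Q$ vanishes too. It
equals
\be
-\beta\tr(\rho^0\hat Q[K,H_U])=\beta\tr(\rho^0K\dg K),
\ee
so $K=0$. We obtain (i) by taking $Q=\nu_k-\frac12$, and by taking $\rmi$ times a
product of Majorana operators of two zero modes. A rotation by the angle $t$ in
the plane of $|\nu\rangle,|\nu'\rangle$ changes $F^0$ by
$(p(\nu)-p(\nu'))(E(\nu')-E(\nu))\sin^2t$, which gives (ii). Finally (iii) is
$\partial F^0/\partial a_k=0$. \qd

\section{Lattice Fermions}

Place $q$ modes on each site of $\mathbb Z^d$. Let $h$ be an even hermitean
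operator on finitely many sites, with any chemical potential included, and let
$h_x$ be its translates. On the torus of side $L$ we take $H=\sum_xh_x$, so that
$n=qL^d$. The exact free energy per mode is
\be
f(T)=-\lim_{L\to\infty}\frac Tn\ln\tr\rme^{-\beta H}.
\ee

Let $\cA$ be the C$^*$-algebra of even quasi-local observables. It is simple
\cite{Stormer}, so its non-zero representations are faithful. On local observables
the time evolutions of the tori converge in norm to a group $\alpha_t$ of
automorphisms of $\cA$. We call it {\it aperiodic} if $\alpha_t$ differs from the
identity for all $t\ne0$.

This is a weak condition. Suppose that $H$ conserves the particle number. If
$\alpha_t$ is the identity for some $t\ne0$, then the propagator of a single
particle at time $t$ is a multiple of unity, and all bands are flat. In particular
the Hubbard model with non-zero hopping is aperiodic, whatever its other
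parameters.

For a translation-invariant state $\omega$ let $\ve_\omega$ and $s_\omega$ be
the energy and entropy per mode. The variational principle \cite{AM} says that
$f(T)=\min_\omega(\ve_\omega-Ts_\omega)$, and that the minimizers are exactly the
translation-invariant KMS states at temperature $T$. We call them equilibrium
states.

\begin{theorem}\label{main}
Let the time evolution be aperiodic and $T>0$. For each $L$ choose any stable
fixed point of (\ref{flow}). Then
\be
\lim_{L\to\infty}F^0/n=f(T).
\ee
Moreover, every limit point of the translation averages of the states $\rho$ is
an equilibrium state at temperature $T$.
\end{theorem}

We first collect some standard thermodynamics. Below $c$ and $C$ denote positive
constants independent of $L$.

Suppose that the translation averages of even states on the tori converge to
$\omega$. Then their energies per mode tend to $\ve_\omega$. By concavity and
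subadditivity of the entropy, $s_\omega$ is at least the upper limit of their
entropies per mode.

The energy at given entropy is
\be
\ve(s)=\sup_{\theta>0}\,(f(\theta)+\theta s),\qquad 0\le s\le\ln2 .
\ee
This function is continuous and convex, and
$f(\theta)=\min_s(\ve(s)-\theta s)$. It equals the ground-state energy on an
interval $[0,s_0]$, which may be a point, and increases strictly beyond. Let
$[s_-,s_+]$ be the set where $\ve(s)-Ts$ is minimal. Clearly $s_-\ge s_0$. Also
$s_+<\ln2$. Otherwise the equilibrium states at all $\theta>T$ would have entropy
$\ln2$ and would equal the trace state, which is KMS only for trivial dynamics.

Let $E_1^\pm\le E_2^\pm\le\dots$ be the eigenvalues of $H$ in the two parity
sectors. The unitary $c+c\dg$ of a single mode exchanges the sectors and changes
only boundedly many $h_x$. By the min-max principle
\be
|E_i^+-E_i^-|\le C. \label{shift}
\ee
Furthermore
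\be
E_i^\pm/n\to\ve(s)\qquad\mbox{if}\quad n^{-1}\ln i\to s<\ln2. \label{micro}
\ee
To see this, delete the terms that do not lie within one cube of a packing by
cubes of side $R$. This changes every eigenvalue, and the free energy at every
temperature, by at most $Cn/R+o(n)$. For independent cubes the statement for the
full spectrum is Cram\'er's theorem. Let $R\to\infty$ and use (\ref{shift}).

\section{Counting of Levels}

Equation (\ref{self}) involves energy differences of order one, about which
(\ref{micro}) says nothing. We need Boltzmann's relation between the temperature
and the growth of the number of levels on this scale. It follows from the usual
argument for the equivalence of ensembles (see e.g.\ \cite{MAMW}) together with
detailed balance. We give the details, since several phases may coexist. General
facts on KMS states and ground states are taken from section 5.3 of \cite{BR}.
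Aperiodicity is assumed here and in section 5.

For an open interval $I$ let $\cA(I)$ be the set of operators
\be
A=\int\varphi(t)\,\alpha_t(B)\,\rmd t,\qquad B\in\cA, \label{filter}
\ee
where $\int\varphi(t)\rme^{\rmi wt}\rmd t$ is a smooth function of $w$ with compact
support in $I$. They raise the energy by amounts in $I$.

\begin{lemma}\label{compare}
Every $\cA(I)$ contains a non-zero operator. Let $\phi,\psi$ be KMS states of the
same positive temperature and $b\ge0$. If $\psi(AA\dg)\le b\,\phi(AA\dg)$ for all
$A\in\cA(I)$, then $b\ge1$.
\end{lemma}

\pf The spectrum of $\alpha$ is the set of $w$ such that $\cA(I)\ne\{0\}$ for all
$I\ni w$. It is closed and symmetric, and a classical clustering argument shows
that it is a group. Indeed, for non-zero $A\in\cA(I)$ and $B\in\cA(I')$ we have
$AB_x\in\cA(I+I')$. This product is non-zero for distant $x$, because the trace
state of $A\dg AB_xB_x\dg$ factorizes as $x\to\infty$. If the spectrum were
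contained in $w_0\mathbb Z$, then $\alpha_{2\pi/w_0}$ would be the identity. So the
spectrum is $\mathbb R$.

Now work in the GNS representation of $\omega=(\phi+\psi)/2$. There is a central
element $0\le y\le2$ with $\psi=\omega(y\,\cdot)$ and $\phi=\omega((2-y)\,\cdot)$.
Its spectral projection $z$ for $[1,2]$ is non-zero, since $\omega(y)=1$. Like
every central element, $z$ is invariant in time.

Take $A\ne0$ of the form (\ref{filter}). By Kaplansky's theorem a bounded
hermitean sequence $z_m\in\cA$ converges strongly to $z$. Replacing $B$ by $z_mB$
gives elements of $\cA(I)$ which converge strongly, together with their adjoints,
to $zA$. Therefore
\be
\omega(zAA\dg)\le\psi(zAA\dg)\le b\,\phi(zAA\dg)\le b\,\omega(zAA\dg).
\ee
We have $zA\ne0$ because $\cA$ is simple. The GNS vector of a KMS state is
separating, so $\omega(zAA\dg)>0$. \qd

Fix a parity sector, omit the index $\pm$, and let $N(E)$ be the number of its
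levels not above $E$.

\begin{lemma}\label{ratio}
Let $w>0$. Suppose that along a sequence of sizes $n^{-1}\ln N(E_L)\to s\ge0$ and
$N(E_L)/N(E_L+w)\to\kappa$.

(i) If $s_0<s<\ln2$, then $\kappa=\rme^{-w/\theta}$, where $\theta$ is the slope
of any supporting line of $\ve$ at $s$. If $s=\ln2$, then $\kappa=1$.

(ii) There is $w_*>0$, depending only on $h$, such that $\kappa=0$ if $s\le s_0$
and $w=w_*$.
\end{lemma}

\pf Let $\Pi$ and $\Pi'$ project on the levels of the sector up to $E_L$ and
$E_L+w$. Along a subsequence the normalized projections converge to states $\phi$
and $\psi$, which are invariant in space and time. Form (\ref{filter}) with a
local $B$ and the dynamics of the torus. Then $\Pi'A=\Pi'A\Pi$ if $I$ lies above
$w$, and $A\Pi=\Pi'A\Pi$ if $I$ lies below $w$. We compare Hilbert--Schmidt norms,
let $L\to\infty$, and extend to all $B$ by continuity. This gives
\begin{eqnarray}
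\psi(AA\dg)\le\kappa\,\phi(A\dg A),\qquad&&I\subset(w,\infty),\label{up}\\
\kappa\,\phi(A\dg A)\le\psi(AA\dg),\qquad&&I\subset(-\infty,w).\label{down}
\end{eqnarray}
Both states have entropy at least $s$. For $s=\ln2$ they equal the trace state,
and (\ref{up}) gives $\kappa=1$. For $s<\ln2$ their energy is at most $\ve(s)$, by
(\ref{micro}).

If $s_0<s<\ln2$, both are therefore equilibrium states at temperature $\theta$.
For $I=(w_1,w_2)$ the KMS condition implies
\be
\rme^{w_1/\theta}\phi(AA\dg)\le\phi(A\dg A)\le\rme^{w_2/\theta}\phi(AA\dg),
\ee
and likewise for $\psi$. For $I=(w,w+\delta)$, inequality (\ref{up}) and lemma
\ref{compare} give $\kappa\rme^{(w+\delta)/\theta}\ge1$. For $I=(w-\delta,w)$,
inequality (\ref{down}) gives
$\kappa\phi(A\dg A)\le\rme^{-(w-\delta)/\theta}\psi(A\dg A)$. Lemma \ref{compare}
for the interval $-I$ then yields $\kappa\le\rme^{-(w-\delta)/\theta}$. Letting
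$\delta\to0$ proves (i).

If $s\le s_0$, both states have minimal energy. Then
${\rm Re}\,\phi(B\dg[H,B])\ge0$ for all local $B\in\cA$. Otherwise we could apply
the dissipative evolution with jump operator $B$ for a short time at the points of
a sparse sublattice, average over translations, and lower the energy. So $\phi$ is
a ground state, as in \cite{BKR}, and the same holds for $\psi$. In particular
$\psi(AA\dg)=0$ for $I\subset(0,\infty)$.

The GNS Hamiltonian of a ground state is non-zero, since the representation is
faithful. Hence every ground state is strictly positive on $A\dg A$ for some
$A\in\cA((0,w'))$ and some $w'$. The set of ground states is weak-$*$ compact, so
one value $w'=w_*$ serves for all. Now (\ref{down}) gives $\kappa=0$. \qd

\begin{lemma}\label{slope}
For $s_+<s_1<\ln2$ there are $T_1>T$ and $\zeta_L\to0$ such that
\be
E_j-E_i\ge T_1\ln(j/i)-\zeta_L,\qquad \rme^{ns_1}\le i\le j. \label{hot}
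\ee
For $0<s_2<s_-$ there is $0<T_2<T$ such that, for large $L$,
\be
E_j-E_i\le T_2\ln(j/i)+w_*,\qquad i\le j\le\rme^{ns_2}. \label{cold}
\ee
\end{lemma}

\pf Choose $s'\in(s_+,s_1)$, and $T_1$ strictly between $T$ and the left slope of
$\ve$ at $s'$. Fix $w>0$. For large $L$ we have $N(E+w)\le\rme^{w/T_1}N(E)$
whenever $N(E)\ge\rme^{ns'}$, since a sequence of exceptions would contradict
lemma \ref{ratio}. At $E=E_i-w$ we have $\rme^{ns'}\le N(E)<i$, by (\ref{micro}).
Iterating from there until $E_j$ is passed gives $E_j-E_i\ge T_1\ln(j/i)-2w$. As
$w$ is arbitrary, (\ref{hot}) follows.

Choose $T_2$ strictly between the right slope of $\ve$ at $s_2$ and $T$. In the
same way $N(E+w_*)\ge\rme^{w_*/T_2}N(E)$ whenever $1\le N(E)\le\rme^{ns_2}$.
Iterating from $E=E_i$ until the count reaches $j$ gives (\ref{cold}). \qd

\section{The Stable Phase}

We now prove theorem \ref{main}. Take a sequence of stable fixed points with
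$S/n\to s$. We pass to further subsequences without mention. The task is to show
that the self-consistency condition (\ref{self}) excludes both $s<s_-$ and
$s>s_+$.

\subsection{Rank and probability}

By lemma \ref{fix} the configurations of each parity can be numbered by a rank
$r(\nu)=1,\dots,2^{n-1}$ such that $p$ does not increase with $r$ and
$E(\nu)=E^\pm_{r(\nu)}$. Put
\be
X=-\ln p=S+\sum_ka_k(\nu_k-\bar\nu_k),\qquad Z=X-\ln r .
\ee
The variance of $X$ is $\sigma^2=\sum_ka_k^2\bar\nu_k(1-\bar\nu_k)$. The
elementary bound $p\le1/r$, familiar from coding theory \cite{Wyner}, says that
$Z\ge0$.

The variable $X$ is a sum of $n$ independent terms $X_k\ge0$ with
$\av{\rme^{X_k/2}}\le\sqrt2$. Also $\av{\rme^Z}=\sum_\nu1/r\le2n$. By the
inequalities of Bernstein and Markov, for each $\delta>0$ and large $L$,
\be
P(|X-S|>\delta n)+P(|\ln r-S|>\delta n)\le\rme^{-cn}. \label{ld}
\ee
We also need the bound
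\be
\av{Z^2}^{1/2}\le C\ln(2+\sigma). \label{Z}
\ee
To prove it put $b=2+\sigma$ and $W=\exp(Z-|\ln r-S|/b)$. Comparison with an
integral gives
\be
\av W\le2\sum_{i\ge1}i^{-1}\rme^{-|\ln i-S|/b}\le2+4b .
\ee
Since $b\ge2$, we have $Z\le2\ln(\rme+W)+2|X-S|/b$. Now (\ref{Z}) follows from
Jensen's inequality, as $\ln^2x$ is concave for $x\ge\rme$.

\subsection{The fixed point is not too cold}

Suppose $s<s_-$, and choose $s_2\in(s,s_-)$. By (\ref{shift}) and (\ref{cold}),
two configurations with ranks at most $\rme^{ns_2}$ satisfy
\be
|E(\nu)-E(\nu')|\le T_2|\ln r(\nu)-\ln r(\nu')|+C. \label{lip}
\ee
Apply this to two independent samples, using (\ref{ld}), (\ref{Z}) and
$|E|\le Cn$. It follows that the standard deviation of $E$ is at most
$T_2\sigma+C\ln(2+\sigma)$. By (\ref{self}) the covariance of $E$ and $X$ is
$T\sigma^2$. Hence $(T-T_2)\sigma\le C\ln(2+\sigma)$. Thus $\sigma$ is bounded, and
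so is $\av Z$.

Fix a large number $\Lambda$ and call a mode hard if $a_k>\Lambda$. Let $m$ be the
number of the other modes. The sum of their $a_k^2$ is bounded, and each has
entropy at least $\ln2-a_k^2/8$. So $m\ln2\le S+O(1)$, and hard modes exist. Let
$k$ be a hard mode with the smallest $a_k$. Denote by $\nu^0$ and $\nu^1$ the
configuration $\nu$ with $\nu_k$ set to 0 and to 1. Then (\ref{self}) reads
\be
Ta_k=\av{E(\nu^1)-E(\nu^0)}. \label{flip}
\ee

We claim that both ranks are at most $\rme^{ns_2}$, except with exponentially
small probability. Put $\delta=(s_2-s)/3$. For $\nu^0$ the claim follows from
$\ln r(\nu^0)\le X(\nu)$ and (\ref{ld}). If $a_k\le\delta n$, it follows for
$\nu^1$ from $\ln r(\nu^1)\le X(\nu)+a_k$. If $a_k>\delta n$, then with
probability at least $1-n\rme^{-\delta n}$ no hard mode is occupied in $\nu$. In
that case a configuration with $X\le X(\nu^1)$ has at most $1+\Lambda/\delta$
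occupied hard modes. Hence
$r(\nu^1)\le2^m(n+1)^{1+\Lambda/\delta}\le\rme^{ns_2}$, and the claim is proved.

Now $\ln r(\nu^1)-\ln r(\nu^0)\le a_k+Z(\nu^0)$, and $\av{Z(\nu^0)}\le2\av Z$
because $\bar\nu_k\le\frac12$. From (\ref{flip}), (\ref{cold}) and (\ref{shift})
we obtain, for large $L$,
\be
(T-T_2)\Lambda\le(T-T_2)a_k\le2T_2\av Z+C ,
\ee
with $C$ independent of $\Lambda$. This is false for large $\Lambda$. Therefore
$s\ge s_-$.

\subsection{The fixed point is not too hot}

Suppose $s>s_+$, and choose $s_1\in(s_+,s)$. In each sector let $\Gamma(i)$ be the
maximum of $E_j-T_1\ln j$ over $\rme^{ns_1}\le j\le i$, continued as a constant to
smaller $i$. By (\ref{hot}) and (\ref{ld}),
\be
E=T_1\ln r+\Gamma(r)+\Delta,\qquad\av{\Delta^2}\to0. \label{dec}
\ee
Here $\Gamma$ is non-decreasing in each sector, and $|\Gamma|\le Cn$.

Since $s>0$, there is $\Lambda$ such that at least $cn$ modes have
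$a_k\le\Lambda$. Let $J_0$ consist of the $\lfloor\sqrt n\rfloor$ modes with the
smallest $a_k$. For a set of modes $J\supset J_0$ put
\be
Y=\sum_{k\in J}a_k(\nu_k-\bar\nu_k),\qquad\tau^2=\av{Y^2},\qquad
\chi=\prod_{k\in J}(-1)^{\nu_k}.
\ee
Independence and $\av{(-1)^{\nu_k}}=\tanh(a_k/2)$ give
\be
|\av{\chi Y^l}|\le n\,\tau^l\,\tanh(\Lambda/2)^{|J_0|-2},\qquad l=0,1,2.
\label{par}
\ee

Call a {\it cell} a set of configurations with given $\chi$ and given occupations
outside $J$. By (\ref{par}) the conditional mean of $Y$ in a cell is
$O(\tau\rme^{-c\sqrt n})$. Within a cell, a larger $Y$ implies a larger rank. So
the conditional covariances of $Y$ with $\ln r$ and with $\Gamma(r)$ are
non-negative. Since $\av{YE}=T\tau^2$ by (\ref{self}), equation (\ref{dec}) yields
\be
T_1\av{Y\ln r}\le T\tau^2+o(1)\,\tau. \label{key}
\ee

First let $J$ contain all modes. Then $Y=X-S$, and (\ref{Z}) gives
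$\av{Y\ln r}\ge\sigma^2-C\sigma\ln(2+\sigma)$. As $T_1>T$, it follows from
(\ref{key}) that $\sigma$ is bounded.

Consequently the sum of $a_k^2$ over the modes with $a_k\le\Lambda$ is bounded. On
$J_0$ we then have $a_k^2\le C/n$, so the contribution of $J_0$ to $X-S$ tends to
zero in mean square. List the values $a_k\le1$ in decreasing order. We may assume
that for every $j$ the $j$-th entry converges to a limit $b_j$. Then
$\sum_jb_j^2<\infty$, and there are three cases.

\begin{itemize}
\item[(A)] All $b_j$ are positive.
\item[(B)] Some $b_j$ vanishes. Let $J$ be the part of the list that starts at the
first such $j$. For this $J$, $\tau$ has a positive limit.
\item[(C)] As in (B), but $\tau\to0$.
\end{itemize}

\noindent{\it The limit law in cases (A) and (B).} We may assume that $X-S$
converges in law to a variable $\xi$ with distribution $\mu$. This distribution
has no atoms. In case (B), $\xi$ has an independent Gaussian summand, by
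Lindeberg's theorem. In case (A), pick $l$ of the $b_j$, each less than half the
preceding one. These modes give an independent summand with $2^l$ distinct values,
each of probability at most $(3/4)^l$, and $l$ is arbitrary.

Define
\be
g(x)=\int_{-\infty}^x\rme^{y-x}\mu(\rmd y),\qquad\Phi(x)=x+\ln(g(x)/2).
\ee
Then $g\le1$ and $\int g\,\rmd x=1$. On the set $g>0$, which carries $\mu$, we have
$\rmd\Phi=\rmd\mu/g$.

By (\ref{par}) for $J=J_0$, the parity is asymptotically uniform and independent
of $X-S$. The number of configurations of either parity with $X\le S+x$ is
therefore $\rme^S(\rme^{\Phi(x)}+o(1))$, locally uniformly in $x$. The same holds
with $X<S+x$. Hence $\ln r-S-\Phi(X-S)$ tends to zero in probability.

In case (B) we use (\ref{key}) with the set $J$ defined there. In case (A) we fix
$j$ and let $J$ be $J_0$ together with the $j$-th mode of the list. The variables
$Y$ are bounded in $L^4$, and $\ln r-S$ is bounded in $L^2$ by (\ref{Z}). So we
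may pass to the limit in (\ref{key}). Denoting the limit of $Y$ by the same
letter, we get $T_1\av{Y\Phi(\xi)}\le T\av{Y^2}$, where $Y$ is centred and
independent of $\xi-Y$. By Fubini's theorem this reads
\be
\int\frac ug\,\rmd\mu\le\frac T{T_1}<1,\qquad
u(y)=\frac{\av{Y\,1_{\xi>y}}}{\av{Y^2}}. \label{u}
\ee
(The function $u$ is the density obtained from $\xi$ by replacing $Y$ by its
zero-bias transform \cite{GR}.) On the other hand, if $\mu$ has a density
$\lambda$, then the Cauchy--Schwarz inequality gives
\be
\int\frac{\lambda^2}g\,\rmd y\ge\frac{(\int\lambda\,\rmd y)^2}{\int g\,\rmd y}=1.
\label{cs}
\ee

\medskip\noindent{\it Case (B).} Here $Y$ is Gaussian, so $\mu$ has a density
$\lambda$, and integration by parts gives $u=\lambda$. Then (\ref{u}) contradicts
(\ref{cs}).

\medskip\noindent{\it Case (A).} Write $\xi=\xi'+b_j\nu_j$ with independent
summands, where $\frac14\le\bar\nu_j\le\frac12$. Then
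\be
u(y)=u_j(y)=b_j^{-1}P(y-b_j<\xi'\le y).
\ee
With an independent copy $\xi''$ of $\xi'$ we find
\be
\int u_j\,\rmd\mu\ge\frac{P(|\xi'-\xi''|<b_j)}{4b_j}
\ge\frac14\int u_j^2\,\rmd y .
\ee
By (\ref{u}) and $g\le1$, the $u_j$ are thus bounded in $L^2$. As $j\to\infty$ we
have $b_j\to0$, and the measures $u_j\,\rmd y$ converge weakly to $\mu$. Hence
$\mu$ has a density $\lambda\in L^2$, and $u_j\to\lambda$ weakly in $L^2$. Test
this convergence with $\min(\lambda/g,l)\,1_{[-l,l]}$ and let $l\to\infty$. Then
(\ref{u}) gives $\int(\lambda^2/g)\,\rmd y\le T/T_1$, which again contradicts
(\ref{cs}).

\medskip\noindent{\it Case (C).} Outside $J$ the $a_k$ are bounded away from zero.
As $\sigma$ is bounded, so is $\sum_{k\notin J}\bar\nu_k$. The cell with $\chi=1$
and all modes outside $J$ empty therefore has probability at least $c$. Draw
$\nu,\nu'$ independently from this cell. From $p\le1/r$ and (\ref{ld}) we obtain,
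for fixed $\delta>0$,
\be
{\rm Prob}\,(|\ln r-\ln r'|\le\delta)\le C\delta+o(1). \label{anti}
\ee

If $\tau=0$, then $E$ is constant on the cell, by lemma \ref{fix}(i). Then
(\ref{hot}) forces $\ln r-\ln r'\to0$ in probability, contrary to (\ref{anti}).

If $\tau>0$, then $Y-Y'$ has second moment $(2+o(1))\tau^2$, by (\ref{par}). Its
fourth moment is at most $C\tau^4$, because $a_k\le3\tau$ on $J$. By the
Paley--Zygmund inequality, $|Y-Y'|\ge\tau$ with probability at least $c$. By
(\ref{anti}) with small $\delta$, we may require in addition
$|\ln r-\ln r'|>\delta$ and keep half of this probability. The conditional
covariance of $Y$ and $\ln r$ is half the mean of $|Y-Y'|\,|\ln r-\ln r'|$, so it
is at least $c\tau$. The covariances in the other cells are non-negative, and the
conditional means contribute $o(1)\tau$. Thus $\av{Y\ln r}\ge c\tau$. Since
$\tau\to0$, this contradicts (\ref{key}).

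All three cases are impossible, and so $s\le s_+$.

\subsection{End of the proof}

We have shown $s\in[s_-,s_+]$. By (\ref{ld}), (\ref{micro}) and $|E|\le Cn$, the
energy $\av E/n$ tends to $\ve(s)$. Hence $F^0/n\to\ve(s)-Ts=f(T)$. Every
subsequence contains one to which this applies, so the whole sequence converges.

A limit point $\omega$ of the translation averages of $\rho$ satisfies
$\ve_\omega-Ts_\omega\le\lim F^0/n=f(T)$. It is therefore an equilibrium state.
This proves theorem \ref{main}. \qd

\section{Periodic Time Evolution}

If the levels form a staircase, the flow can be caught on one of its steps. Take
$q=2$ and $H=\sum_xc\dg_{x1}c_{x1}$, for which $\alpha_{2\pi}$ is the identity.

\begin{theorem}\label{per}
For this model and every sufficiently small $T>0$ there are stable fixed points
with $\liminf_LF^0/n>f(T)$. For each large $L$, such fixed points are reached from
a set of initial data of positive measure.
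\end{theorem}

\pf Put $V=L^d$. The integer level $j$ has multiplicity $2^V{V\choose j}$, half of
it in each sector. In this proof $E_i$ and $N(j)$ refer to both sectors together.

Choose $w\in[\beta/3,\beta/2]$ with $w/\ln2$ irrational. If
$j/V\to1/(1+\rme^w)$, then $N(j+1)/N(j)\to\rme^w$. By irrationality we can choose
such $j=j_L$, and $M=2^m\le N(j)$, with $N(j)/M\to1$. Since $N$ is log-concave, for
large $L$ we have $N(j\pm t)\le N(j)(2\rme^{\pm w})^t$ for all integers $t\ge1$.
Put $F_*=j-T\ln M$. The filling $j/V$ tends to a value different from the thermal
one, so $\lim F_*/n>f(T)$.

For arbitrary $(U,H^0)$ let $p_1\ge p_2\ge\dots$ be the eigenvalues of $\rho^0$,
and put $\Theta_t=M^{t-1}\sum_ip_i^t$. Let
$\pi_i=\tilde Z^{-1}\rme^{-\beta(E_i-j)_+}$ be normalized. Then
$\tilde Z/M=1+O(\rme^{-\beta/2})$. From $\tr\rho^0H_U\ge\sum_ip_iE_i$ we get
\be
\beta(F^0-F_*)\ge\sum_ip_i\ln\frac{p_i}{\pi_i}-\ln\frac{\tilde Z}M
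-\beta\sum_ip_i(j-E_i)_+ .
\ee
By the Cauchy--Schwarz inequality the last sum is at most
$\sum_{t\ge1}(\Theta_2N(j-t)/M)^{1/2}$. With Pinsker's inequality,
\be
\beta(F^0-F_*)\ge{\textstyle\frac12}\|p-\pi\|_1^2-C\beta\rme^{-\beta/6}
\qquad\mbox{if }\Theta_2\le2, \label{well}
\ee
where $C$ is an absolute constant.

Let $\pi^0$ be the uniform distribution on $\{1,\dots,M\}$. We claim that
$\Theta_2=2$ implies $\|p-\pi^0\|_1\ge c_0$, with an absolute constant $c_0>0$.
The second derivative of $\ln\Theta_t$ is $\sum_ka_k^2/(4\cosh^2(ta_k/2))$, which
does not increase for $t>0$. Comparing second differences and using $\Theta_1=1$,
we get $\Theta_{5/2}\le(\Theta_2/\Theta_{3/2})^3$. Suppose that $\Theta_2=2$ and
$\|p-\pi^0\|_1\to0$ along some sequence. Then $Mp\to1$ in probability, so
$\liminf\Theta_{3/2}\ge1$, and $\Theta_{5/2}=\av{(Mp)^{3/2}}$ is bounded. Hence
$\Theta_2=\av{Mp}\to1$, a contradiction.

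Since $\|\pi-\pi^0\|_1=O(\rme^{-\beta/2})$, inequality (\ref{well}) shows for small
$T$ that $F^0\ge F_*+Tc_0^2/16$ on the surface $\Theta_2=2$.

Now take $a_k=0$ for $m$ modes, and let the other $a_k$ tend to infinity. Let $U$
map the $M/2$ lowest eigenstates of each sector onto the configurations in which
these other modes are empty. Then $\Theta_2\to1$ and $\limsup F^0\le F_*$. So the
open set where $\Theta_2<2$ and $F^0<F_*+Tc_0^2/16$ is not empty. A trajectory that
starts there never reaches $\Theta_2=2$, because $F^0$ does not increase. By
(\ref{well}) it keeps $F^0\ge F_*-T$. By theorem \ref{conv}, almost every such
trajectory ends at a stable fixed point. \qd

\section{Symmetry Breaking}

For an aperiodic system, theorems \ref{conv} and \ref{main} together say that the
flow nearly always ends in the true equilibrium. The molecular-field expression
$F^0$, evaluated for the transformed Hamiltonian, is exact up to $o(n)$. In
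particular a metastable phase cannot survive as a stable fixed point in large
volume, even near a first-order transition.

The same holds for the order. Let $O\in\cA$ be a local order parameter, such as a
magnetization or a pair amplitude; for staggered order one enlarges the unit cell.
Let $O_R$ be its average over a cube of side $R$. A limit state $\omega$ of
theorem \ref{main} is a mixture of ergodic equilibrium states $\omega'$, the pure
phases. By the mean ergodic theorem, $\omega(O_R\dg O_R)$ tends to the average of
$|\omega'(O)|^2$ as $R\to\infty$. If all pure phases have $|\omega'(O)|=m_*$, the
flow therefore yields long-range order of the exact strength $m_*^2$. If the
equilibrium state is unique, the flow yields this symmetric state. No
symmetry-breaking field enters. We do not claim that one pure phase is selected;
in finite volume the final state $\rho$ commutes with $H$.

The results have three limitations. First, the words ``almost every'' refer to
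$U(0)$ as well as to $H^0(0)$. An arbitrarily small random rotation suffices. For
$U(0)=1$ exactly, we have shown that the flow converges and that its limit is
either linearly unstable or covered by theorem \ref{main}. Second, the flow is not
truncated. Third, $\ell\to\infty$ is taken before $L\to\infty$. We give no bound on
the flow time and no statement on the locality of $U(\ell)$, which is a delicate
matter for double-bracket flows \cite{Hastings}.

\end{document}
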